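\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\xs}{\overline{\xi}_{\infty}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\Pp}{\overline{\Pi}^{+}}
\newcommand{\PH}{\overline{\Pi}_{H}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title[Monotonicity and regular variation for exponential functionals]{Monotonicity and regular variation for exponential functionals of L\'evy processes}
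\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density of the exponential functional of any non-monotone L\'evy process is non-increasing near infinity. For all unkilled processes, and many killed ones, we also determine its order of magnitude there. No moment, regularity or non-lattice assumption is made. We then give a necessary and sufficient condition for the tail of the exponential functional to be regularly varying. When the index is non-zero, the same condition characterises the regular variation of the density, and a single asymptotic formula, written in terms of the renewal measure, covers all cases. As an application we characterise the non-monotone positive self-similar Markov processes that have a Yaglom limit.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real valued L\'evy process $\xi=(\xi_t,t\ge0)$ which is sent to $-\infty$ at an independent exponential time $\zeta$ of rate $q\geq0$. If $q=0$, so that $\zeta=\infty$, we require that $\xi$ drifts to $-\infty$. The \emph{exponential functional}
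$$I:=\int_0^\zeta ds\,e^{\xi_s}$$
is then finite \cite{BY}. This article is about the large values of $I$. We suppose throughout that $\xi$ is \emph{non-monotone}, by which we mean that $-\xi$ is not a (possibly killed) subordinator. The law of $I$ has a density \cite{BLM}, which we denote by $k$.

Building on \cite{PPS,PS12}, Arista and Rivero \cite{AR} wrote $I$ as a product of three independent factors, one of which is the exponential of the supremum $\xs$ of $\xi$. They deduced that the tail of $I$ is regularly varying if and only if that of $e^{\xs}$ is. This leaves two questions. Which L\'evy processes have this property? And what can be said about the density, which, as they point out, their estimates do not appear to reach?

For the first question, several sufficient conditions are known. They are Cram\'er's condition together with a moment or regularity assumption \cite{goldie,Riv05,kevei}, subexponentiality \cite{MZ}, and convolution equivalence \cite{Riv12,AR}. For the second, the most general result we know of is that of Patie and Savov \cite{PS18}. It gives the asymptotics of $k$ and of its derivatives under Cram\'er's condition, a moment assumption and a quantitative (``weak'') non-lattice condition. Other results on the behaviour or the shape of $k$ concern processes with a special structure, such as one-sided or hyper-exponential jumps, see e.g.\ \cite{PPS}. The survey \cite{MS} gives a detailed account.

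We treat both questions for all non-monotone processes. Theorem~\ref{thm:mono} states that \emph{$k$ is always non-increasing near infinity}. In the unkilled case it also shows that $tk(t)$ is comparable to the probability that $\xs$ falls in an interval of fixed length at $\log t$. Theorem~\ref{thm:rv} is a \emph{necessary and sufficient condition for regular variation}. For an index $-\theta<0$, it requires that $\xi$ be non-lattice and that
$$\Pi(x+h,\infty)-e^{-\theta h}\,\Pi(x,\infty)=o\big(U(x,\infty)\big),\qquad x\to\infty,\quad h>0,$$
where $\Pi$ and $U$ are the L\'evy measure and the renewal measure of $\xi$, and $\theta$ is defined in \eqref{theta}. Whenever this holds, Theorem~\ref{thm:dens} gives
$$t\,k(t)\sim\theta^{2}\,\e(I^{\theta-1})\,U(\log t,\infty),\qquad t\to\infty.$$

The proof of monotonicity relies on the factorisation of \cite{AR}. The factor that comes from the downward ladder height process turns differentiation into the generator of that process, with an exponential discount. The law of $\xs$ is almost excessive for this generator at large distances, and the discount absorbs the error.

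Conditions that compare the increments of a step distribution with its renewal sequence go back to the work of de Bruijn and Erd\H{o}s \cite{dBE} on lattice renewal equations, see also \cite{GOR}. Our criterion is of the same form. The use of limits of translates and of the Choquet--Deny equation is classical in renewal theory \cite[Ch.~XI]{feller}, and the deconvolution in our proof of necessity is in the spirit of \cite{JMRS}. The main tool that we add is an inequality for geometric sums, Lemma~\ref{lem:exch}, which is proved by exchangeability. It shows that jumps which are negligible one at a time remain negligible when arbitrarily many of them may occur.

\medskip\noindent
\textbf{Organisation of the article.}
Section~\ref{sec:not} fixes the notation and lists the known results that we use. The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:cons} applies them to explicit classes of processes and to Yaglom limits. The proofs are in Section~\ref{sec:proofs}, and an elementary change of measure estimate is left to Appendix~\ref{app}.

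\subsection{Notation and preliminaries}\label{sec:not}

The letters $c,C$ denote positive finite constants which may change from line to line. Statements about $k$ refer to a suitable version of the density. We write
$$\Pp(x):=\Pi(x,\infty),\qquad U(dy):=\int_0^\infty dt\,\p(\xi_t\in dy),\qquad \oU(x):=U(x,\infty).$$
We call $\xi$ \emph{lattice} if, for some $d>0$, almost surely $\xi_t\in d\mathbb{Z}$ for all $t<\zeta$. The function $\psi(z):=\log\e(e^{z\xi_1},1<\zeta)\in(-\infty,\infty]$ is convex and lower semicontinuous on $\re$, so $\{\psi\le0\}$ is a closed interval containing $0$. Put
\begin{equation}\label{theta}
\theta:=\max\{z\geq0:\psi(z)\le0\}.
\end{equation}
This number is finite because $\xi$ is non-monotone. It is positive exactly when $\psi(z)<\infty$ for some $z>0$. Cram\'er's condition means that $\theta>0$ and $\psi(\theta)=0$.

Let $\overline{\xi}_t:=\sup_{s\le t}\xi_s$ and
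$$W(x):=\p(\xs>x),\qquad x\in\re.$$
Let $\xs'$ be an independent copy of $\xs$. If $\tau$ is a stopping time and $f\ge0$ vanishes on $(-\infty,a]$, the strong Markov property gives
\begin{equation}\label{markov}
\e f(\xs)\ \ge\ \e\big(f(\xi_\tau+\xs'),\ \tau<\zeta,\ \overline{\xi}_\tau\le a\big).
\end{equation}
For $x,y\ge0$ and $\beta>\theta$ we also have
\begin{equation}\label{Wbounds}
W(x-y)\le \frac{W(x)}{W(y)},\qquad c_\beta\, e^{-\beta x}\le W(x)\le e^{-\theta x}.
\end{equation}
The first bound is the Markov property at a first passage time. The second is contained in Lemma~\ref{lem:window}. The third is the maximal inequality for the supermartingale $e^{\theta\xi_t}1_{\{t<\zeta\}}$.

\subsubsection{Ladder height processes}
We refer to \cite{bertoin,kyp} for this material. Let $H$ and $\hH$ be the upward and downward ladder height processes. If $\xi$ is compound Poisson, we take $H$ strict and $\hH$ weak. We denote their Laplace exponents by $\phi,\hphi$, their L\'evy measures by $\Pi_H,\Pi_{\hH}$ and their renewal measures by $V_H,V_{\hH}$. The drift of $\hH$ is $\hb$. Local times are normalised so that $-\psi(z)=\phi(-z)\hphi(z)$ for imaginary $z$. Then $\p(\xs\in dy)=\phi(0)V_H(dy)$, and $U$ is the image of $V_H\otimes V_{\hH}$ under $(x,y)\mapsto x-y$. For $x>0$,
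\begin{equation}\label{vigon}
\oU(x)=\frac1{\phi(0)}\int V_{\hH}(dy)W(x+y),\qquad \PH(x):=\Pi_H(x,\infty)=\int V_{\hH}(dy)\Pp(x+y),
\end{equation}
the second identity being Vigon's \cite{vigon}. The measure $V_{\hH}$ gives bounded mass to unit intervals and positive mass to $[0,1]$. It is finite if and only if $q>0$. In particular $W\le C\,\oU$ on $(0,\infty)$.

The probability that $H$ jumps over $x$ is at most $W(x)$, so
\begin{equation}\label{cross}
W(x)\ge\int_{[0,x)}V_H(dz)\PH(x-z)\ge \Pp(x)\int_{[0,x)}V_H(dz)V_{\hH}[0,z].
\end{equation}
The last integral increases to $U[0,\infty)>0$. Hence $\PH=O(W)$ and $\Pp=O(W)$ at infinity.

\subsubsection{Factorisations and moments}
Let $\hI$ be the exponential functional of $-\hH$ and let $R$ be the residual exponential functional of $H$. By \cite[Theorems 2.4 and 2.5]{AR}, with independent factors,
\begin{equation}\label{fact}
I\stackrel{Law}{=}J\hI,\qquad J\stackrel{Law}{=}e^{\xs}/R,\qquad \p(J\in dy)=\phi(0)\,y\,\p(1/R\in dy).
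\end{equation}
Both $\hI$ and $R$ have moments of every order greater than $-1$, and $\e(R^{-1})=1/\phi(0)$. For $\Re z>0$ we have \cite{BY}
\begin{equation}\label{rec}
\hphi(z)\,\e(\hI^{z})=z\,\e(\hI^{z-1}),\qquad \e(R^z)=\phi(z)\,\e(R^{z-1}),
\end{equation}
and the second relation extends to $\Re z=0$. From \eqref{fact} we get $\phi(0)\e(R^{-z-1})=\e(e^{z\xs})\e(R^{-z})$ for real $z$. By \eqref{Wbounds} and induction,
\begin{equation}\label{mom}
\e(R^{-z})<\infty,\qquad z<\theta+1.
\end{equation}

We need two further results.

\begin{lemma}[Arista and Rivero {\cite[Theorem 2.7]{AR}}]\label{lem:AR}
Let $\alpha\ge0$. The tail $\p(I>t)$ is regularly varying with index $-\alpha$ if and only if $W(\log t)$ is. In this case $\p(I>t)\sim\e(\hI^\alpha R^{-\alpha})W(\log t)$.
\end{lemma}

\begin{lemma}[Patie and Savov {\cite[Theorem 2.3]{PS18}}]\label{lem:PS}
Suppose that $\xi$ is not a (possibly killed) compound Poisson process plus a strictly negative drift. For each $a\in(-1,\theta)$, the function $b\mapsto\e(I^{a+ib})$ decays faster than any power of $|b|$.
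\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Monotonicity and two-sided estimates}

\begin{theorem}\label{thm:mono}
For every non-monotone L\'evy process, $k$ is non-increasing in a neighbourhood of infinity. More precisely:
\begin{enumerate}
\item[(i)] If $\psi(-1)\le0$, then $k$ is non-increasing on $(0,\infty)$.
\item[(ii)] If $\psi(-1)>0$, as is always the case when $q=0$, there are positive constants $L,c,C,t_0$ such that $t\mapsto t^ck(t)$ is non-increasing on $(t_0,\infty)$ and
\begin{equation}\label{twosided}
c\ \le\ \frac{t\,k(t)}{\p(\log t<\xs\le\log t+2L)}\ \le\ C,\qquad t>t_0.
\end{equation}
\end{enumerate}
\end{theorem}

The case (i) is known from Patie and Savov \cite{PS12}, and we include a short proof. The new part is (ii). It applies to lattice processes, to irregular L\'evy measures and to processes with infinite mean. It also applies when $\p(I>t)$ is slowly varying, in which case the size of $k$ cannot be read off the tail.

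\begin{remark}
Monotonicity cannot be upgraded to convexity. Let $\xi_t+t$ be a compound Poisson process whose L\'evy measure has unbounded support in $\{1,2,\dots\}$, total mass $\lambda$ and $\int x\,\Pi(dx)<1$. The equation of \cite{CPY} reads
$$(t-1)k(t)=\int\Pi(dv)\,\p(te^{-v}<I\le t),\qquad t>1.$$
It gives $k(t)=c(t-1)^{\lambda-1}$ on $(1,e)$, where $\lambda<1$. The same equation then shows that $k$ has right derivative $-\infty$ at $e^j$ for every atom $j$ of $\Pi$.
\end{remark}

\subsection{A criterion for regular variation}

\begin{theorem}\label{thm:rv}
The following are equivalent:
\begin{enumerate}
\item[(i)] the tail $t\mapsto\p(I>t)$ is regularly varying at infinity;
\item[(ii)] either $\theta=0$ or $\xi$ is non-lattice, and for every $h>0$
\begin{equation}\label{star}
\Pp(x+h)-e^{-\theta h}\,\Pp(x)=o\big(W(x)\big),\qquad x\to\infty.
\end{equation}
\end{enumerate}
In this case the index is $-\theta$. If $\theta>0$, the equivalence remains true with \eqref{star} replaced by
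\begin{equation}\label{starU}
\Pp(x+h)-e^{-\theta h}\,\Pp(x)=o\big(\oU(x)\big),\qquad x\to\infty.
\end{equation}
\end{theorem}

The criterion involves $W$ or $\oU$, so it is not a closed expression in the characteristics of $\xi$. However, a lower bound for one of these functions is all that is needed to verify it, see Corollary~\ref{cor:explicit}. If $\theta>0$ and $\oU=O(\Pp)$, it reduces to $\Pp(x+h)\sim e^{-\theta h}\Pp(x)$.

\begin{theorem}\label{thm:dens}
Let $\theta>0$. The density $k$ is regularly varying at infinity if and only if $\xi$ is non-lattice and \eqref{starU} holds for every $h>0$. In this case, as $t\to\infty$,
\begin{equation}\label{formula}
t\,k(t)\ \sim\ \theta\,\p(I>t)\ \sim\ \theta^2\,\e(I^{\theta-1})\,\oU(\log t).
\end{equation}
\end{theorem}

\section{Further consequences}\label{sec:cons}

\begin{corollary}\label{cor:explicit}
\begin{enumerate}
\item[(i)] Suppose that $\xi$ is non-lattice, $\theta>0$ and $\psi(\theta)=0$. Then $k$ is regularly varying if and only if $\Pp(x)=o(\oU(x))$. If $\psi'(\theta-)<\infty$, this condition holds and
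$$t^{1+\theta}k(t)\xrightarrow[t\to\infty]{}\frac{\theta\,\e(I^{\theta-1})}{\psi'(\theta-)}.$$
\item[(ii)] Suppose that $\Pp(x+h)/\Pp(x)\to e^{-\alpha h}$ for some $\alpha\ge0$ and all $h>0$. Then the tail of $I$ is regularly varying. If $\alpha>0$, then $k$ is regularly varying and \eqref{formula} holds.
\item[(iii)] If $U[0,\infty)=\infty$, then the tail of $I$ is slowly varying. This is the case whenever $q=0$, $\e|\xi_1|<\infty$ and $\int_1^\infty x^2\,\Pi(dx)=\infty$.
\end{enumerate}
\end{corollary}

The limit in (i) is that of \cite{PS18}, now without the weak non-lattice condition. In (ii) there is no assumption of convolution equivalence and none on $\psi(\alpha)$. For $\alpha=0$, closure properties of this kind are known for random sums, see \cite{LS} and the references there. If $\Pi$ is convolution equivalent with index $\alpha>0$ and $\psi(\alpha)<0$, then \eqref{formula} and the tail estimate of \cite{Riv12}, \cite[Theorem~2.9]{AR} give
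$$t\,k(t)\sim\frac{\alpha\,\e(I^\alpha)}{-\psi(\alpha)}\,\Pp(\log t).$$
In (iii), no regularity of $\Pi$ is needed.

Next, let $X$ be the positive $1$-self-similar Markov process associated with $\xi$ by Lamperti's transformation, started at $1$ and absorbed at $0$ at time $I$. It has a \emph{Yaglom limit} if, for some function $g$, the law of $X_t/g(t)$ given $\{I>t\}$ has a non-degenerate weak limit. Haas and Rivero \cite{HR} proved that this happens if and only if $I$ is in the maximum domain of attraction of an extreme value distribution. For non-monotone $\xi$ they gave sufficient conditions and a necessary one.

\begin{corollary}\label{cor:yaglom}
The process $X$ has a Yaglom limit if and only if $\theta>0$, $\xi$ is non-lattice and \eqref{starU} holds for every $h>0$. In this case the law of $I/t$ given $\{I>t\}$ converges in total variation to the Pareto law with density $\theta x^{-1-\theta}$ on $(1,\infty)$.
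\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Monotonicity}

In the next three lemmas we assume that $\psi(-1)>0$. Fix $\gamma\in(0,1)$ with $\psi(-\gamma)>0$, and put
$$\beta:=\theta+\tfrac12,\qquad \sigma:=\theta+\tfrac34,\qquad \omega(y):=\max(e^{\beta y},e^{-\gamma y}).$$
Take $L$ so large that both parts of Lemma~\ref{lem:window} hold, and let $m(x):=\p(x<\xs\le x+2L)$.

\begin{lemma}\label{lem:harnack}
For $x\ge L$ and $y\in\re$ we have $m(x)\geq ce^{-\beta x}$ and $m(x-y)\le C\omega(y)m(x)$.
\end{lemma}

\begin{proof}
Let $x\geq L$ and $y\ge0$. We have $\xi_\tau+\xs'\in(x,x+2L]$ if $-\xi_\tau\in[y,y+L]$ and $\xs'\in(x+y+L,x+y+2L]$. The same is true if $-\xi_\tau\in[y-L,y]$ and $\xs'\in(x+y,x+y+L]$. Apply \eqref{markov} with $a=x$ and the stopping times of Lemma~\ref{lem:window}, taking $\tau=0$ in the second case if $y<L$. This gives $m(x)\ge ce^{-\gamma y}m(x+y)$. The same argument with upward moves and $a=x+y$ gives $m(x+y)\ge ce^{-\beta y}m(x)$.

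Since $\xs$ is unbounded, the first inequality shows that $m(L)>0$. The second then gives $m(x)\ge ce^{-\beta x}$. The two inequalities prove the remaining claim when $x-y\ge L$. If $x-y<L$, then $m(x-y)\le1\le Ce^{\beta y}m(x)$.
\end{proof}

In particular $m(x+y)\asymp m(x)$ as $x\to\infty$, for each fixed $y$. Put $Y:=\log\hI-\log R$, so that $\log I$ has the law of $\xs+Y$. Define the finite measures
$$\rho(dy):=\e(\hI,\ Y\in dy),\qquad \rho^*(du):=\e(\hI,\ \xs+Y\in du).$$
By \eqref{mom}, both $\rho$ and the law of $Y$ integrate $e^{zy}$ for $-1<z<\theta+1$, so they integrate $\omega$. Lemma~\ref{lem:harnack} therefore gives, for large $u$,
\begin{equation}\label{localmass}
\p(u-1<\log I\le u)+\rho^*(u-1,u]\le C\,m(u).
\end{equation}

\begin{lemma}\label{lem:kernel}
On some half-line $(u_1,\infty)$, the measures $\rho$ and $\rho^*$ have densities $r$ and $r^*$ such that
$$c\,m(u)\le r^*(u)\le C\,m(u),\qquad r(u)\le Ce^{-\sigma u},\qquad r'(u)\le Ce^{-\sigma u},$$
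the last inequality being in the sense of distributions.
\end{lemma}

\begin{proof}
\emph{Upper bounds when Lemma~\ref{lem:PS} applies.} By \eqref{fact} and \eqref{rec},
$$\int e^{zy}\rho(dy)=\e(\hI^{z+1})\,\e(R^{-z})=\frac{z+1}{\phi(0)\hphi(z+1)}\times
\begin{cases}z\,\e(I^{z-1})/\hphi(z),&0<\Re z<\theta+1,\\ \phi(-z)\,\e(I^{z}),&-1<\Re z<0.\end{cases}$$
On the right half-plane, $|\hphi(z)|\ge\hphi(\Re z)>0$ and $|\phi(z)|\le C(1+|z|)$. Hence this transform decays rapidly on the lines $\Re z=\sigma$ and $\Re z=-\gamma'$, where $\gamma':=(1+\gamma)/2$. By Fourier inversion, $r$ is smooth on $\re$ and
$$|r(y)|+|r'(y)|\le C\min(e^{-\sigma y},e^{\gamma'y}).$$
Since $\sigma>\beta$ and $\gamma'>\gamma$, Lemma~\ref{lem:harnack} yields
$$r^*(u)=\e\, r(u-\xs)\le\sum_{j\in\mathbb{Z}}m(u-2Lj)\sup_{[2L(j-1),2Lj]}r\le C\,m(u).$$

\emph{Upper bounds for a compound Poisson process with negative drift.} Here $H$ has no drift, $\hb>0$, and $\Pi_H$ and $\Pi_{\hH}$ are finite. The measure $V_{\hH}$ has a density $v$, and $\hb\,v(x)$ is the probability that $\hH$ hits $x$. Thus $v\le1/\hb$. Also $v(x+y)\ge e^{-Cy}v(x)$ for $y\ge0$, because $\hH$ may go from $x$ to $x+y$ by drift alone. By \eqref{vigon}, $\Pi_H$ has the bounded density
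$$\mu(x)=\int_{(x,\infty)}\Pi(dz)\,v(z-x),\qquad x>0,$$
and $e^{-Cx}\mu(x)$ is non-increasing. Extending $\mu$ by $0$, we get $\mu'\le C\mu+\mu(0+)\delta_0$ on $\re$.

Let $\eta$ be the law of $\log J$. By \eqref{fact} and \eqref{rec}, $\e(J^{z-1})=\phi(-z)\e(J^z)$ for imaginary $z$. This means that
$$(\phi(\infty)-e^{-u})\,\eta(du)=(\mu*\eta)(u)\,du.$$
On the half-line where $e^{-u}\le\phi(\infty)/2$ we deduce that $(\mu*\eta)'\le C\,\mu*\eta$. Hence $\eta$ has the following property: on some right half-line it has a density which becomes non-increasing after multiplication by $e^{-Cu}$. The law $e^{-u}\eta(du)/\phi(0)$ of $-\log R$ has the same property. So do $\rho^*$ and $\rho$, since they are the convolutions of these two laws with the measure $\e(\hI,\log\hI\in dy)$, which is carried by $(-\infty,-\log\hb\,]$. Therefore, for large $u$,
$$r'\le Cr,\qquad r(u)\le C\rho(u-1,u]\le Ce^{-\sigma u},\qquad r^*(u)\le C\rho^*(u-1,u]\le Cm(u).$$

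\emph{The lower bound.} It suffices to show that $\rho$ dominates a multiple of Lebesgue measure on some interval $[y_0,y_0+2L]$, for then $r^*(u)\ge c\,m(u-y_0-2L)\ge c\,m(u)$.

Suppose first that $\hH$ has jumps or killing. By \cite[Theorem 2.3]{PRS}, the density $\widehat k$ of $\hI$ satisfies
$$(1-\hb x)\,\widehat k(x)=\int_x^\infty dy\,\big(\hphi(0)+\Pi_{\hH}(\log(y/x),\infty)\big)\widehat k(y),\qquad 0<x<1/\hb.$$
Thus $\widehat k(x)\ge c\,\p(x<\hI\le xe^{4\delta})$ for some $\delta>0$. If $y$ is in the support of $\log\hI$, the density of $\log\hI$ is therefore bounded away from zero on $[y-3\delta,y-\delta]$. By iteration, it is bounded away from zero on compact subsets of $(-\infty,y-\delta]$. The claim follows by restricting $\log R$ to a bounded set of positive probability.

Suppose now that $\hH$ is a pure drift. Then $\hI$ is constant, and by \eqref{fact} $\rho$ has a density proportional to $k(e^y)$. Also $q=0$ and $\xi$ has no negative jumps. Splitting $I$ at downward passage times shows that it is self-decomposable, hence unimodal \cite{yam}. As $I$ is unbounded, $k$ is positive and non-increasing near infinity, and the claim follows again.
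\end{proof}

For a bounded smooth function $g$ with bounded derivatives, let
\begin{align*}
\mathcal{B}g(x)&:=\lim_{s\downarrow0}\frac1s\Big(g(x)-\e\big(e^{-\hH_s}g(x-\hH_s)\big)\Big)\\
&\phantom{:}=\hphi(1)g(x)+\hb\, g'(x)+\int\Pi_{\hH}(dw)\,e^{-w}\big(g(x)-g(x-w)\big).
\end{align*}
Here and below, functions of $\hH_s$ are taken to be $0$ after killing. The measure
$$\varpi(dw):=\hb\,\delta_0(dw)+e^{-w}(1-e^{-w})\Pi_{\hH}(dw)$$
is finite. It is non-zero, because $\psi(-1)>0$ excludes that $\xi$ is a subordinator.

\begin{lemma}\label{lem:ladder}
There is a function $\varepsilon(a)$, tending to $0$ as $a\to\infty$, with the following property. If $g\ge0$ is as above and vanishes on $(-\infty,a]$, and $F(w):=\e\,g(\xs-w)$, then
$$\e\,\mathcal{B}g(\xs)\ \ge\ \int\varpi(dw)F(w)-2\varepsilon(a)\sup_{w\ge0}e^{-w}F(w).$$
\end{lemma}

\begin{proof}
Let $\tau_s$ be the inverse local time at the infimum, so that $\xi_{\tau_s}=-\hH_s$ on $\{\tau_s<\zeta\}$. Let $A:=\{\tau_s<\zeta,\ \overline{\xi}_{\tau_s}>a\}$. On $A$, an excursion above the infimum with height greater than $a$ has been completed by local time $s$. Hence $\p(A)\le s\,\varepsilon(a)$, where $\varepsilon(a)$ is the It\^o measure of the excursions with finite length and height greater than $a$. This quantity is finite and decreases to $0$.

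By \eqref{markov}, $F(0)\ge\e(F(\hH_s),A^c)$. Therefore
\begin{align*}
F(0)-\e\big(e^{-\hH_s}F(\hH_s)\big)&\ge\e\big((1-e^{-\hH_s})F(\hH_s),A^c\big)-\e\big(e^{-\hH_s}F(\hH_s),A\big)\\
&\ge\e\big(e^{-\hH_s}(1-e^{-\hH_s})F(\hH_s)\big)-2\,\p(A)\sup_{w\ge0}e^{-w}F(w).
\end{align*}
Divide by $s$ and let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
(i) If $\psi(-1)\le0$, then $e^{-\xi_s}1_{\{s<\zeta\}}$ is a non-negative supermartingale. It cannot tend to infinity, so $q>0$. Let $\tau(t)$ be the inverse of $s\mapsto I_s:=\int_0^sdv\,e^{\xi_v}$. As in \cite{PRS}, for $f\ge0$,
$$\e f(I)=q\int_0^\infty ds\,\e(f(I_s),s<\zeta)=q\int_0^\infty dt\,f(t)\,\e\big(e^{-\xi_{\tau(t)}},\tau(t)<\zeta\big).$$
The last expectation is non-increasing in $t$ by optional stopping.

(ii) For imaginary $z$, the operator $\mathcal{B}$ multiplies $e^{zx}$ by $\hphi(z+1)$. By \eqref{rec} at $z+1$ and Fourier inversion, $\e(f+f')(\log\hI)=\e(\hI\,\mathcal{B}f(\log\hI))$ for all $f\in C_c^\infty(\re)$. Apply this to the translates of $f$ and use \eqref{fact}. With $g(x):=\int\rho(dy)f(x+y)$, we obtain
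\begin{equation}\label{key}
\int_\re du\,\big(e^uf(u)\big)'\,k(e^u)=\e(f+f')(\log I)=\e\,\mathcal{B}g(\xs).
\end{equation}

Let $a>0$, to be chosen below, and let $f\ge0$ be supported in $(u_1+a+L+2,\infty)$, where we may assume $u_1\geq0$. Take a smooth $\chi:\re\to[0,1]$ equal to $1$ on $(-\infty,a]$ and to $0$ on $[a+1,\infty)$. Put $g_0:=\chi g$ and $g_1:=(1-\chi)g$.

For $x\le a+2$ we have $g(x)=\int du\,f(u)r(u-x)$. By Lemma~\ref{lem:kernel},
$$0\le g_0\le\delta_f\quad\text{and}\quad g_0'\ge-\delta_f\quad\text{on }\re,\qquad\text{where }\ \delta_f:=C_a\int du\,f(u)e^{-\sigma u}.$$
Since $g_0(x)-g_0(x-w)\ge-\delta_fw$, the explicit form of $\mathcal{B}$ gives $\mathcal{B}g_0\ge-C\delta_f$.

The function $F(w):=\e\,g_1(\xs-w)$ satisfies
$$0\le\int du\,f(u)\,r^*(u+w)-F(w)\le\delta_f,\qquad w\ge0.$$
By Lemmas~\ref{lem:harnack} and~\ref{lem:kernel}, $ce^{-\beta w}m(u)\le r^*(u+w)\le Ce^{\gamma w}m(u)$ on the support of $f$. As $\gamma<1$, Lemma~\ref{lem:ladder} gives
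$$\e\,\mathcal{B}g_1(\xs)\ge\big(c_1-C_1\varepsilon(a)\big)\int du\,f(u)m(u)-C\delta_f,$$
where $c_1$ and $C_1$ do not depend on $a$ or $f$.

Fix $a$ with $C_1\varepsilon(a)\le c_1/2$. We have $e^{-\sigma u}=o(m(u))$, because $\sigma>\beta$. So there is $u_2$ such that \eqref{key} is at least $\frac{c_1}4\int du\,f(u)m(u)$ for all $f\ge0$ supported in $(u_2,\infty)$. In the sense of distributions,
\begin{equation}\label{deriv}
\frac{d}{du}k(e^u)\le-\frac{c_1}4\,e^{-u}m(u),\qquad u>u_2.
\end{equation}
Thus $k$ has a version which decreases on $(e^{u_2},\infty)$.

Monotonicity and \eqref{localmass} give $e^uk(e^u)\le Cm(u)$. Choose $y_0$ with $\p(y_0\le Y\le y_0+1)>0$. Then $\p(u<\log I\le u+2L+1)\ge c\,m(u-y_0)\ge c\,m(u)$, and monotonicity gives $e^uk(e^u)\ge c\,m(u)$. This proves \eqref{twosided}. Finally, \eqref{twosided} and \eqref{deriv} give $\frac{d}{du}k(e^u)\le-c\,k(e^u)$ for large $u$, so $t^ck(t)$ is eventually non-increasing.
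\end{proof}

\subsection{Regular variation}

We now drop the assumption on $\psi(-1)$. If $\Pi_H=0$, then $\xs$ is exponentially distributed, $\xi$ is non-lattice and $\Pp=0$, so all the statements in Theorem~\ref{thm:rv} are true. We may therefore fix $\ell>0$ with $\PH(\ell)>0$. Put $\Lambda:=\phi(0)+\PH(\ell)$ and $p:=\PH(\ell)/\Lambda\in(0,1)$.

Remove from $H$ its killing and its jumps larger than $\ell$. Let $Z$ be the value of the resulting subordinator at an independent exponential time of rate $\Lambda$. Let $G$ be the convolution of $\Lambda^{-1}\Pi_H|_{(\ell,\infty)}$ with the law of $Z$. It has mass $p$, and its tail is
\begin{equation}\label{Gtail}
\oG(x)=\Lambda^{-1}\,\e\,\PH\big((x-Z)\vee\ell\big).
\end{equation}
Cutting $H$ at its large jumps, we may write
$$\xs=Z+S_N,\qquad S_n:=X_1+\dots+X_n.$$
Here $\p(N=n)=(1-p)p^n$ for $n\ge0$, the variables $X_i>\ell$ have law $G/p$, and all these variables are independent. In particular
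\begin{equation}\label{renewal}
W(x)=(1-p)\p(Z>x)+\int G(dv)W(x-v),\qquad x\in\re.
\end{equation}
Since $X_1$ stochastically dominates $Z$, we also have $pW(x)\le\p(S_N>x)\le W(x)$.

By \eqref{Wbounds}, $\e(e^{zS_N})$ is finite for $z<\theta$ and infinite for $z>\theta$. Hence $\int e^{\theta v}G(dv)\le1$, and the equation $\int e^{zv}G(dv)=1$ has no real solution other than possibly $\theta$. It follows that $\e(e^{\theta Z})<\infty$. Now $\e(e^{zZ})=\Lambda/(\Lambda-\psi_0(z))$ whenever $\psi_0(\Re z)<\Lambda$, where $\psi_0$ is the cumulant function of the truncated subordinator, which is entire. So $Z$ has an exponential moment of some order larger than $\theta$. Using \eqref{Wbounds} again, we obtain
\begin{equation}\label{Z}
\p(Z>x)=o(W(x)),\qquad \e\big(1/W(Z)\big)<\infty,\qquad \e\big(e^{(\theta+ib)Z}\big)\ne0\quad(b\in\re).
\end{equation}

For $j\ge0$ let $a_j:=j+1$ if $\theta>0$, and $a_j:=1_{\{j=0\}}$ if $\theta=0$. Put
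$$W_1(x):=\sum_{j\ge0}a_jW(x+j),\qquad W_2(x):=\sum_{j\ge0}(j+1)a_jW(x+j).$$
These sums are finite, and $W\le W_1\le W_2$.

\begin{lemma}\label{lem:exch}
There is a constant $C$ with the following property. If $0<\varepsilon\le1$ and $\oG\le\varepsilon W_1$ on a Borel set $B\subset[0,\infty)$, then
$$\e\big((\oG\,1_B)(x-\xs)\big)\le C\varepsilon^{1/3}\,W_2(x),\qquad x\ge0.$$
\end{lemma}

\begin{proof}
For $i\le N$ let $T_i:=x-(\xs-X_i)$, and define the events
$$E_i:=\{i\le N,\ T_i\in B,\ X_i>T_i\}\subset\{\xs>x\}.$$
The quantity to be bounded is $\p(E_1)$. Given $N$, the events $E_1,\dots,E_N$ are exchangeable.

We first estimate $\p(E_1\cap E_2\cap E_3)$. At the cost of a factor $3$ we may assume that $X_1\le X_2\wedge X_3$, and then $T_1\le X_2\wedge X_3$. Integrating out $X_1$, and writing $T:=x-v-v'-z$, we get
$$\p(E_1\cap E_2\cap E_3)\le3\varepsilon\sum_{j\ge0}a_j\iiint G(dv)G(dv')\p(\xs\in dz)\,W(T+j)\,1_{\{0\le T\le v\wedge v'\}}.$$
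Next we use the first passage decomposition
$$pW(T+j)\le\p(S_N>T+j)=\sum_{n\ge1}\p(N\ge n,\ S_{n-1}\le T+j<S_n).$$
Concatenate these $n$ steps, the two steps $v,v'$, and the independent copy of $\xs$ represented by $z$. By the lack of memory of $N$, the triple integral is at most
\begin{equation}\label{concat}
p^{-1}\sum_{n\ge1}\p\big(N\ge n+2,\ \xs>x+j,\ S_{n-1}\le (X_{n+1}\wedge X_{n+2})+j\big).
\end{equation}

Suppose that $n>1+2j/\ell$. Then $S_{n-1}>2j$, and on the event in \eqref{concat} we have $S_{n-1}<2(X_{n+1}\wedge X_{n+2})$. So at most one of $X_1,\dots,X_{n-1}$ is greater than or equal to $X_{n+1}\wedge X_{n+2}$. If the $n+1$ variables $X_1,\dots,X_{n-1},X_{n+1},X_{n+2}$ are ranked, with ties broken at random, the last two are therefore among the three largest. The event $\{N\ge n+2,\ \xs>x+j\}$ is invariant under permutations of these variables. Given this event, such a ranking has probability $6/(n(n+1))$. Bounding each of the remaining terms by $W(x+j)$, we see that \eqref{concat} is at most $p^{-1}(7+2j/\ell)W(x+j)$. Thus
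\begin{equation}\label{triple}
\p(E_1\cap E_2\cap E_3)\le C\varepsilon W_2(x).
\end{equation}

Let $D$ be the number of events $E_i$ that occur, and set $D/N:=0$ if $N=0$. By exchangeability, $\p(E_1)=\e(D/N)$ and
$$\p(E_1\cap E_2\cap E_3)=\e\Big(\frac{D(D-1)(D-2)}{N(N-1)(N-2)},\ N\ge3\Big)\ge\frac29\,\e\big((D/N)^3,\ D\ge3\big).$$
Since $\p(D\ge1)\le W(x)$, H\"older's inequality and \eqref{triple} give $\e(D/N,D\ge3)\le C\varepsilon^{1/3}W_2(x)$.

It remains to treat $D\le2$. We have $p\,\e W(y-Z)\le W(y)$, and $G*W\le W$ by \eqref{renewal}. So for each $n\ge1$,
$$\p(E_1,N=n)\le\varepsilon\int G^{*(n-1)}(dz)\,\e W_1(x-z-Z)\le\varepsilon p^{-1}W_1(x).$$
Splitting according to whether $N\le\varepsilon^{-1/2}$ or not, we conclude that
$$\e(D/N,D\le2)\le\varepsilon^{1/2}p^{-1}W_1(x)+2\varepsilon^{1/2}W(x).$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
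By Lemma~\ref{lem:AR} and \eqref{Wbounds}, the index in (i) can only be $-\theta$, and (i) is equivalent to
\begin{equation}\label{L}
W(x+y)/W(x)\xrightarrow[x\to\infty]{}e^{-\theta y},\qquad y\in\re.
\end{equation}
For a given $h>0$ we write $\Delta f(x):=f(x+h)-e^{-\theta h}f(x)$.

\medskip
\emph{Sufficiency.} Since $W\le C\,\oU$, it is enough to prove \eqref{L} in two cases: when $\theta>0$, $\xi$ is non-lattice and \eqref{starU} holds, and when $\theta=0$ and \eqref{star} holds.

\emph{Step 1: $\Delta\oG=o(W_1)$ for every $h>0$.} We first show that $\Delta\PH=o(W_1)$. If $\theta>0$, this follows from \eqref{vigon}, because $V_{\hH}*V_{\hH}[j,j+1)\le C(j+1)$. If $\theta=0$ and $q>0$, it follows from \eqref{vigon} because $V_{\hH}$ is finite. If $\theta=0$ and $q=0$, then for each $A>0$
$$CW(x)\ge\PH(x)\ge V_{\hH}[0,A]\,\Pp(x+A)=V_{\hH}[0,A]\,\big(\Pp(x)-o(W(x))\big).$$
As $V_{\hH}$ is infinite, this gives $\Pp=o(W)$. The claim follows, since $\Pi_H(x,x+h]\le C\,\Pp(x)$ by \eqref{vigon}.

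Now \eqref{Gtail} gives, for $A\ge\ell$,
$$|\Delta\oG(x)|\le\Lambda^{-1}\e\big(|\Delta\PH(x-Z)|,\ Z\le x-A\big)+\p(Z>x-A).$$
We conclude by \eqref{Z} and the bound $W_1(x-Z)\le W_1(x)/W(Z)$, letting $x\to\infty$ and then $A\to\infty$.

\emph{Step 2: limits of translates.} Let
$$\mathcal{K}:=\{x\ge0:\ W(x+y)\le2e^{-\theta y/2}W(x)\text{ for all }y\ge0\}.$$
This set is unbounded. Indeed $e^{\theta x/2}W(x)$ is bounded, and $\mathcal{K}$ contains every $x\ge A$ at which this function exceeds half of its supremum over $[A,\infty)$. On $\mathcal{K}$ we have $W_2\le CW$.

Take $x_n\to\infty$ in $\mathcal{K}$. By \eqref{Wbounds} and Helly's theorem, along a subsequence, $W(x_n+\cdot)/W(x_n)$ converges to a finite non-increasing function $w$ at its continuity points. For $K>0$ put
$$A_K(x):=\int_{(K,\infty)}G(dv)W(x-v)=\e\,\oG\big((x-\xs)\vee K\big)\le W(x).$$
By \eqref{renewal} and \eqref{Z}, for almost every $y$,
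$$\frac{A_K(x_n+y)}{W(x_n)}\xrightarrow[n\to\infty]{}w(y)-\int_{(0,K]}G(dv)\,w(y-v).$$
As $K\to\infty$, the right-hand side decreases to $\Sigma(y):=w(y)-G*w(y)\ge0$.

Fix $h,\delta>0$ and let $\varepsilon_K:=\sup_{s\ge K}|\Delta\oG(s)|/W_1(s)$, which tends to $0$ by Step 1. Take $K\in\mathcal{K}$ with $\varepsilon_K\le\delta$. We have
$$A_{K+h}(x+h)-e^{-\theta h}A_K(x)=\e\,\Delta\oG\big((x-\xs)\vee K\big).$$
We split this expectation in three parts, using the set $B:=\{s>K:|\Delta\oG(s)|>\delta\,\oG(s)\}$.
\begin{itemize}
\item The event $\{x-\xs\le K\}$ contributes at most $\varepsilon_KW_1(K)W(x-K-1)\le C\varepsilon_KW(x)$, by \eqref{Wbounds} and because $K\in\mathcal{K}$.
\item The event $\{x-\xs\in(K,\infty)\setminus B\}$ contributes at most $\delta A_K(x)\le\delta W(x)$.
\item On $B$ we have $|\Delta\oG|\le\oG\le(\varepsilon_K/\delta)W_1$. By Lemma~\ref{lem:exch}, the event $\{x-\xs\in B\}$ contributes at most $C(\varepsilon_K/\delta)^{1/3}W_2(x)$.
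\end{itemize}
Put $x=x_n+y$, divide by $W(x_n)$, and note that $W_2(x_n+y)\le C_yW(x_n)$. Let $n\to\infty$, then $K\to\infty$ along a sequence in $\mathcal{K}$, then $\delta\to0$. We obtain $\Sigma(y+h)=e^{-\theta h}\Sigma(y)$ almost everywhere. As $h$ is arbitrary, $\Sigma$ is almost everywhere a multiple of $e^{-\theta y}$.

\emph{Step 3: identification of $w$.} Iterating $w=\Sigma+G*w$ gives
$$w=\sum_{i\ge0}G^{*i}*\Sigma+w_\infty,\qquad w_\infty:=\lim_{i\to\infty}G^{*i}*w=G*w_\infty\ge0.$$
The series is a multiple of $e^{-\theta y}$. For $w_\infty$ we use Deny's theorem \cite{deny}. It says that a non-zero, non-negative, locally integrable solution of $f=G*f$ exists only if $\int e^{zv}G(dv)=1$ for some real $z$, and that it is a multiple of $e^{-zy}$ unless $G$ is carried by some $d\mathbb{Z}$. Here $z$ can only be $\theta$. If $\theta=0$ this is impossible, since $p<1$, and so $w_\infty=0$.

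If $\theta>0$, we must check that $G$ is not carried by $d\mathbb{Z}$. If it were, then $Z\in d\mathbb{Z}$, because $0$ is in the support of $Z$, and hence $\xs\in d\mathbb{Z}$. Apply \eqref{markov} with a constant time $\tau=t$ and the indicator of $(a,\infty)\setminus d\mathbb{Z}$. Since $\xs'$ is unbounded and $a$ is arbitrary, we get $\xi_t\in d\mathbb{Z}$ on $\{t<\zeta\}$, a contradiction.

So $w$ is a multiple of $e^{-\theta y}$, and $w(0+)\le1\le w(0-)$ forces $w(y)=e^{-\theta y}$. We have proved that \eqref{L} holds as $x\to\infty$ in $\mathcal{K}$. By monotonicity, the convergence is locally uniform in $y$.

\emph{Step 4: removal of $\mathcal{K}$.} If $\theta=0$, then $\mathcal{K}=[0,\infty)$ and we are done. If $\theta>0$, Step 3 provides $x_0\geq1$ such that, for $x\in\mathcal{K}$ with $x\ge x_0$,
$$W(x)\le e^{-\theta/2}W(x-1),\qquad W(x-1+y)\le2e^{-\theta y/2}W(x-1)\quad(0\le y\le1).$$
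Together with $x\in\mathcal{K}$, these inequalities imply $x-1\in\mathcal{K}$. As $\mathcal{K}$ is unbounded, it meets every closed unit interval in $[x_0,\infty)$. The local uniformity in Step 3 now gives \eqref{L}.

\medskip
\emph{Necessity.} Assume \eqref{L}. We prove \eqref{star}, which implies \eqref{starU}.

If $\theta=0$, then by \eqref{vigon}, and by considering the event $\{N=1\}$,
$$\Pi(x+1,x+2]\le C\,\Pi_H(x,x+2]\le C\,\p(x<\xs\le x+4)=o(W(x)).$$
This gives \eqref{star}.

Let $\theta>0$. Then $\xi$ is non-lattice, as otherwise $W$ would be constant between lattice points. Take any sequence $x_n\to\infty$. Since $\Pp=O(W)$, along a subsequence $\Pp(x_n+\cdot)/W(x_n)$ converges to a non-increasing function $\pi(y)\le Ce^{-\theta y}$ at its continuity points. It is enough to show that $\pi$ is a multiple of $e^{-\theta y}$.

By \eqref{L}, $W(x+v)\le Ce^{-\theta v/2}W(x)$ for $x,v\ge0$. With \eqref{Wbounds} and \eqref{Z}, this justifies dominated convergence in \eqref{vigon} and \eqref{Gtail}. For almost every $y$ we get
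$$\frac{\oG(x_n+y)}{W(x_n)}\xrightarrow[n\to\infty]{}\Gamma(y):=\Lambda^{-1}\,\e\int V_{\hH}(dv)\,\pi(y+v-Z).$$
For $A>0$ let $Q_A(x):=\e\,\oG(x-(\xs\wedge A))$. Equation \eqref{renewal} can be written as
$$W(x)=(1-p)\p(Z>x)+Q_A(x)+\int_{(0,x-A]}G(dv)W(x-v).$$
Comparing this identity at $(x+h,A+h)$ and at $(x,A)$ gives
$$|Q_{A+h}(x+h)-e^{-\theta h}Q_A(x)|\le\Big(o(1)+\sup_{s\ge A}\frac{|\Delta W(s)|}{W(s)}\Big)W(x).$$
Put $x=x_n+y$, divide by $W(x_n)$, and let $n\to\infty$ and then $A\to\infty$. By monotone convergence, $Q(y):=\e\,\Gamma(y-\xs)$ satisfies $Q(y)\le e^{-\theta y}$ and $\Delta Q=0$ almost everywhere, for each $h$. So $Q(y)=c_0e^{-\theta y}$ for some $c_0\ge0$. By \eqref{renewal}, $Q=(1-p)\e\,\Gamma(\cdot-Z)+G*Q$. Hence
\begin{equation}\label{deconv}
(1-p)\,\e\,\Gamma(y-Z)=c_0\Big(1-\int e^{\theta v}G(dv)\Big)e^{-\theta y}\qquad\text{a.e.}
\end{equation}
This says that the bounded function $e^{\theta y}\pi(y)$ has constant convolution with a finite measure whose Fourier transform is
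$$b\mapsto\big(\e\, e^{(\theta+ib)Z}\big)^2\big/\,\hphi(\theta+ib).$$
By \eqref{Z} this transform has no zeros. Wiener's Tauberian theorem then shows that $e^{\theta y}\pi(y)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
If $k$ is regularly varying, so is the tail of $I$, by Karamata's theorem. Conversely, suppose that the tail is regularly varying. Its index is $-\theta$. By Theorem~\ref{thm:mono}, the monotone density theorem \cite[\S1.7]{BGT} applies and gives $tk(t)\sim\theta\,\p(I>t)$. The equivalence therefore follows from Theorem~\ref{thm:rv}.

To identify the constant, note that \eqref{vigon}, \eqref{L} and dominated convergence give $W(x)\sim\phi(0)\hphi(\theta)\,\oU(x)$. By \eqref{fact} and \eqref{rec},
$$\e(\hI^\theta R^{-\theta})=\frac{\theta\,\e(\hI^{\theta-1})}{\hphi(\theta)}\cdot\frac{\e(J^{\theta-1})}{\phi(0)}=\frac{\theta\,\e(I^{\theta-1})}{\phi(0)\hphi(\theta)}.$$
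Lemma~\ref{lem:AR} now yields \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
(i) The condition $\Pp=o(\oU)$ implies \eqref{starU}. Conversely, suppose that $k$ is regularly varying and that $\Pi_H\ne0$. The martingale $e^{\theta\xi_t}1_{\{t<\zeta\}}$ has mean $1$ and tends to $0$, so $\e(e^{\theta\xs})=\infty$. Hence $\int e^{\theta v}G(dv)=1$, and \eqref{deconv} gives $\pi=0$ along every sequence. Thus $\Pp=o(W)$, and so $\Pp=o(\oU)$.

The measure $e^{\theta y}U(dy)$ is the renewal measure of the Esscher transform of $\xi$, which is non-lattice with mean $\psi'(\theta-)>0$. If this mean is finite, the key renewal theorem gives $e^{\theta x}\oU(x)\to1/(\theta\psi'(\theta-))$. Since $\psi(\theta)<\infty$, we have $\Pp(x)=o(e^{-\theta x})$, and Theorem~\ref{thm:dens} applies.

(ii) We have $\theta\le\alpha$. If $\alpha>0$, then $\theta>0$ and $\xi$ is non-lattice. When $\theta=\alpha$, condition \eqref{star} follows from $\Pp=O(W)$. When $\theta<\alpha$, the lower bound in \eqref{Wbounds} gives $\Pp=o(W)$.

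(iii) If $U[0,\infty)=\infty$, then $\theta=0$ by \eqref{Wbounds} and \eqref{vigon}, and $\Pp=o(W)$ by \eqref{cross}. So Theorem~\ref{thm:rv} applies. If $q=0$ and $\e|\xi_1|<\infty$, then $\hH$ has finite mean and $V_{\hH}[0,z]\asymp1+z$. Hence $U[0,\infty)=\infty$ if and only if $\e(\xs)=\infty$, that is, $\int_1^\infty dx\,\PH(x)=\infty$. By \eqref{vigon}, this is equivalent to $\int_1^\infty x^2\,\Pi(dx)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:yaglom}]
By \eqref{Wbounds} and \eqref{fact}, $\e(I^z)=\infty$ for $z>\theta$. This excludes the Gumbel and Weibull domains of attraction. The Fr\'echet domain consists of the laws whose tail is regularly varying with a negative index. The first claim therefore follows from \cite{HR} and Theorem~\ref{thm:rv}. By Theorem~\ref{thm:dens}, the conditional density $tk(tx)/\p(I>t)$ converges to $\theta x^{-1-\theta}$ for $x>1$. Scheff\'e's lemma gives the second claim.
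\end{proof}

\appendix

\section{Visiting a window}\label{app}

\begin{lemma}\label{lem:window}
Let $\beta>0$ with $\psi(\beta)>0$. For all large $L$ there is $c>0$ such that, for every $y\ge0$, some stopping time $\tau$ satisfies
$$\p\big(\tau<\zeta,\ \xi_\tau\in[y,y+L],\ \overline{\xi}_\tau\le y+L\big)\ge ce^{-\beta y}.$$
If $\gamma>0$ and $\psi(-\gamma)>0$, the same holds for the inequality
$$\p\big(\tau<\zeta,\ -\xi_\tau\in[y,y+L],\ \overline{\xi}_\tau\le L\big)\ge ce^{-\gamma y}.$$
\end{lemma}

\begin{proof}
For large $L$, the measure
$$\nu(dv):=(1-1/L)\,\p\big(\xi_1\in dv,\ \sup\nolimits_{s\le1}|\xi_s|\le L,\ 1<\zeta\big)$$
has mass less than $1$ and satisfies $\int e^{\beta v}\nu(dv)>1$. So $e^{\beta'v}\nu(dv)$ is a probability measure for some $\beta'\in(0,\beta)$. By convexity its mean is positive. The random walk with this step law drifts to $+\infty$, has steps bounded by $L$, and stays non-negative for ever with some probability $p_0>0$.

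Let $\tau$ be the first integer $n\ge0$ with $\xi_n\ge y$. Consider the event that $\tau<\zeta$, that $\xi_n\ge0$ for all $n\le\tau$, and that $|\xi_{n+s}-\xi_n|\le L$ for all $n<\tau$ and $s\le1$. By undoing the change of measure, its probability is at least $p_0e^{-\beta'(y+L)}$. On this event $\xi_\tau\in[y,y+L]$ and $-L\le\xi_s\le y+L$ for $s\le\tau$. This proves the first claim. The second follows by the same argument applied to $-\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Arista and V.~Rivero. Implicit renewal theory for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 163 (2023). arXiv:1510.01809.

\bibitem{bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BLM} J.~Bertoin, A.~Lindner and R.~Maller. On continuity properties of the law of integrals of L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XLI}, Springer, 2008.

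\bibitem{BY} J.~Bertoin and M.~Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.} 2 (2005).

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s. Some linear and some quadratic recursion formulas I, II. \emph{Indag. Math.} 13 (1951) and 14 (1952).

\bibitem{CPY} P.~Carmona, F.~Petit and M.~Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{deny} J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny} 4 (1959--60).

\bibitem{feller} W.~Feller. \emph{An Introduction to Probability Theory and its Applications}, vol.~II, 2nd ed. Wiley, 1971.

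\bibitem{GOR} A.~Garsia, S.~Orey and E.~Rodemich. Asymptotic behavior of successive coefficients of some power series. \emph{Illinois J. Math.} 6 (1962).

\bibitem{goldie} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{HR} B.~Haas and V.~Rivero. Quasi-stationary distributions and Yaglom limits of self-similar Markov processes. \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{JMRS} M.~Jacobsen, T.~Mikosch, J.~Rosi\'nski and G.~Samorodnitsky. Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws. \emph{Ann. Appl. Probab.} 19 (2009).

\bibitem{kevei} P.~Kevei. A note on the Kesten--Grincevi\v{c}ius--Goldie theorem. \emph{Electron. Commun. Probab.} 21 (2016).

\bibitem{kyp} A.~E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.

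\bibitem{LS} R.~Leipus and J.~\v{S}iaulys. Closure of some heavy-tailed distribution classes under random convolution. \emph{Lith. Math. J.} 52 (2012).

\bibitem{MZ} K.~Maulik and B.~Zwart. Tail asymptotics for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 116 (2006).

\bibitem{MS} M.~Minchev and M.~Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.

\bibitem{PPS} J.~C. Pardo, P.~Patie and M.~Savov. A Wiener--Hopf type factorization for the exponential functional of L\'evy processes. \emph{J. Lond. Math. Soc.} 86 (2012).

\bibitem{PRS} J.~C. Pardo, V.~Rivero and K.~van Schaik. On the density of exponential functionals of L\'evy processes. \emph{Bernoulli} 19 (2013).

\bibitem{PS12} P.~Patie and M.~Savov. Extended factorizations of exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 17 (2012).

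\bibitem{PS18} P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{Riv05} V.~Rivero. Recurrent extensions of self-similar Markov processes and Cram\'er's condition. \emph{Bernoulli} 11 (2005).

\bibitem{Riv12} V.~Rivero. Tail asymptotics for exponential functionals of L\'evy processes: the convolution equivalent case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).

\bibitem{vigon} V.~Vigon. Votre L\'evy rampe-t-il? \emph{J. Lond. Math. Soc.} 65 (2002).

\bibitem{yam} M.~Yamazato. Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.} 6 (1978).

\end{thebibliography}

\end{document}
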